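\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\der}[2]{#1^{(#2)}}
\newcommand{\lcs}[2]{\gamma_{#2}(#1)}
\newcommand{\F}{\mathbb F}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Groups of odd prime-power order have no small derived
quotient beyond the second}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P.~Hall proved that a finite $p$-group $G$ with $\der G{d+1}\neq1$ satisfies
$|\der Gd/\der G{d+1}|\geq p^{2^d+1}$. We show that for odd $p$ equality is
impossible for every $d\geq2$, which answers a question of Schneider. We also
find the best possible bound for $d=2$: it is $p^6$ for every odd prime.
\end{abstract}

\section{Introduction}

Let $G$ be a finite $p$-group with derived series $G=\der G0\geq\der G1\geq\cdots$.
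By a theorem of Hall~\cite{Hall}, if $\der G{d+1}\neq1$ then
$|\der Gd/\der G{d+1}|\geq p^{2^d+1}$. When equality holds,
$\der Gd/\der G{d+1}$ is called a \emph{small derived quotient}.
For odd $p$, Hall showed that if $G'/G''$ is small then $|G''|=p$
(see~\cite{Bl87}), and Schneider~\cite[Theorem~1.1]{S03} proved that in this
case $|G'/\lcs G3|=p$ and $G''=\lcs G5$. Schneider later extended this to all
$d\geq1$: if $p$ is odd and $\der Gd/\der G{d+1}$ is small, then
$|\der Gd/[\der Gd,G]|=p$ \cite[Theorem~1.2]{S07}. Mann~\cite{Mann} showed that
at most two derived quotients of $G$ are small, and by~\cite{S06} a $p$-group
of odd order with two of them has order $p^6$.

Small derived quotients exist for all $p$ if $d\leq1$, and the Sylow
$2$-subgroups of symmetric groups provide them for all $d$ if $p=2$
(see~\cite{S03,S06}). Whether they exist in any other case is left open
in~\cite{S03,S06,S07}. We prove that they do not.

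\begin{theorem}\label{main}
Let $p\geq3$, let $d\geq2$, and let $G$ be a finite $p$-group with
$\der G{d+1}\neq1$. Then
$$|\der Gd/\der G{d+1}|\geq p^{2^d+2}.$$
Consequently, Hall's bound is attained for a pair $(p,d)$ if and only if $p=2$
or $d\leq1$.
\end{theorem}

Thus the only groups satisfying the hypotheses of~\cite[Theorem~1.2]{S07} are
those described in~\cite{S03}. As $\der G{d-1}\leq\lcs{G'}{2^{d-2}}$,
Theorem~\ref{main} is the case $K=\der G{d-1}$ of the following result on normal
subgroups.

\begin{theorem}\label{normal}
Let $p\geq3$, let $r\geq1$, and let $K$ be a normal subgroup of a finite
$p$-group $G$, such that $K\leq\lcs{G'}r$ and $K''\neq1$. Then
$|K'/K''|\geq p^{4r+2}$.
\end{theorem}

Our last theorem shows that the additive constant $2$ in these statements cannot
be raised, for any odd prime.

\begin{theorem}\label{sharp}
For each $p\geq3$ there is a finite $p$-group $G$, such that $G'''\neq1$ and
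$|G''/G'''|=p^6$.
\end{theorem}

Let $D_p(d)$ be the least value of $\log_p|\der Gd/\der G{d+1}|$ over the finite
$p$-groups with $\der G{d+1}\neq1$. For odd $p$ we now have $D_p(0)=2$,
$D_p(1)=3$, $D_p(2)=6$, and
$$2^d+2\leq D_p(d)\leq2^{d+1}\qquad(d\geq3).$$
The upper bound comes from finite quotients of the Nottingham group, whose
standard filtration satisfies $|J_i/J_{i+1}|=p$ and $[J_i,J_i]=J_{2i+1}$
(see~\cite{Camina}). We have not determined $D_p(d)$ for $d\geq3$, and we do not
prove that $D_p(d)-2^d$ is unbounded.

The proof of Theorem~\ref{normal} uses the Lie ring method. The filtration of
$K'$ with which we start is taken from~\cite{S07}. In a counterexample its
factors have order $p$, so the action of $G$ on them is given by a sequence of
linear forms; their kernels play the part of the two-step centralisers in a group
of maximal class~\cite{Bl58}. We then examine the first two places, after the
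top one, where $[K,G]$ acts non-trivially. This is similar in spirit to the study
of constituents in graded Lie algebras of maximal class~\cite{CMN}.

Commutators are left-normed, and $[A,{}_iB]$ stands for $[A,B,\ldots,B]$ with $i$
copies of $B$. We use the Three Subgroups Lemma, its consequence
$[A,\lcs Bi]\leq[A,{}_iB]$ for normal subgroups $A$ and $B$
(see~\cite[Chapter~III]{Huppert}), and the Hall--Witt identity in the form
$$[a,b,c^a][c,a,b^c][b,c,a^b]=1.$$
For elements of a vector space, $\phi\sim\psi$ means that $\phi$ and $\psi$ are
both non-zero and proportional. A \emph{multiple} of $\phi$ may be zero.

Section~\ref{general} translates the problem into linear algebra.
Theorem~\ref{normal} is proved in Section~\ref{proof}, and the groups of
Theorem~\ref{sharp} are constructed in Section~\ref{example}.

\section{Some general lemmas}\label{general}

In this section and the next, $G$ and $K$ form a counterexample to
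Theorem~\ref{normal}, and $h=2r$. Passing to a quotient of $G$, we assume that
$|K''|=p$. Set
$$N=K',\qquad N_j=[N,{}_jG],\qquad K_t=[K,{}_tG].$$
Then $|N|\leq p^{2h+2}$, and
$$K_t\leq\lcs G{h+t},\qquad N_j\leq\lcs G{2h+j},\qquad[N_j,\lcs Gi]\leq N_{j+i}.$$
Commutation makes $\bigoplus_jN_j/N_{j+1}$ a graded right module for the Lie
ring of the lower central series of $G$. We write this module additively and
denote the action by a dot, so that
$v\cdot[a,b]=(v\cdot a)\cdot b-(v\cdot b)\cdot a$. An element of $K_t$ is regarded
as having degree $h+t$.

For $K=\der G{d-1}$ the first lemma is Schneider's
theorem~\cite[Theorem~1.2]{S07}. We need it for arbitrary $K$, and so we give a
proof.

\begin{lemma}\label{uniserial}
We have $|N_j/N_{j+1}|=p$ for $0\leq j\leq2h+1$, and $N'=[N,N_1]=N_{2h+1}$.
\end{lemma}
\begin{proof}
If $N_{2h+1}\neq1$, then the orders are forced by $|N|\leq p^{2h+2}$. In that case
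$N/N_1$ is cyclic, and so $1\neq N'=[N,N_1]\leq N_{2h+1}$, as required.

Suppose that $N_{2h+1}=1$. Then $N_1\leq Z(N)$, so $W=N/N_1$ is not cyclic. Since
$1\neq N'\leq N_{2h}$, the group $W$ is elementary abelian of order $p^2$, and
$|N_j/N_{j+1}|=p$ for $1\leq j\leq2h$. Identify $N_{2h}$ with $\F_p$. Commutation
gives a non-degenerate alternating form $\omega$ on $W$. Let $e$ generate
$N_h/N_{h+1}$, and define homomorphisms $\phi:K\to W$ and $\tau:K\to\F_p$ by
$$v\cdot a=\omega(v,\phi(a))e\quad(v\in W),\qquad e\cdot a=\tau(a).$$
Computing $v\cdot[a,b]$, we see that the image of $[a,b]$ in $W$ is
$\tau(b)\phi(a)-\tau(a)\phi(b)$. These images span $W$ and lie in
$\phi(\ker\tau)$. Hence there are $a,b\in\ker\tau$ with
$\omega(\phi(a),\phi(b))\neq0$, and $c\in K$ with $\tau(c)=1$. The images of
$[a,b]$, $[b,c]$, $[c,a]$ are $0$, $\phi(b)$, $-\phi(a)$. The Hall--Witt identity
modulo $N_{h+1}$ now gives $2\omega(\phi(a),\phi(b))=0$, a contradiction.
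\end{proof}

Consider the $\F_p$-spaces
$$V=G/G'G^p,\qquad A_t=K_t/K_{t+1}K_t^p,\qquad A=\bigoplus_{t\geq0}A_t,\qquad
A^+=\bigoplus_{t\geq1}A_t.$$
A linear form on $A_t$ is extended by zero to $A$, and is said to have
\emph{weight}~$t$. Commutation induces a bilinear map $A_t\times V\to A_{t+1}$,
written $(c,x)\mapsto cx$, whose values span $A_{t+1}$. We use the dual map to
regard $A_{t+1}^*$ as a subspace of $A_t^*\otimes V^*$, and hence $A_{t+i}^*$ as a
subspace of $A_t^*\otimes(V^*)^{\otimes i}$. Tensor factors from $V^*$ are written
by juxtaposition. For instance, if $\psi=\phi\xi_1\xi_2$, then
$\psi(cxy)=\phi(c)\xi_1(x)\xi_2(y)$. To compute \emph{modulo} $\phi\in A_t^*$
means to factor out $\phi\otimes(V^*)^{\otimes i}$.

For $0\leq j\leq h+1$ choose generators $e_j$ of $N_j/N_{j+1}$ and $f_j$ of
$N_{h+j}/N_{h+j+1}$. The $e_j$ will stay fixed, while the $f_j$ will be rescaled
when convenient. Define $\lambda_j,\kappa_j\in V^*$ for $0\leq j\leq h$, and
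$\theta_{ij}\in A_{j-i}^*$ for $0\leq i\leq j\leq h+1$, by
$$e_j\cdot x=\lambda_j(x)e_{j+1},\qquad f_j\cdot x=\kappa_j(x)f_{j+1},\qquad
e_i\cdot c=\theta_{ij}(c)f_j.$$
All $\lambda_j$ and $\kappa_j$ are non-zero. Put $\alpha_j=\theta_{jj}$ and
$\beta_j=\theta_{j,j+1}$. Expanding $e_i\cdot[c,x]$ gives
\begin{equation}\label{rec}
\theta_{ij}=\theta_{i,j-1}\kappa_{j-1}-\theta_{i+1,j}\lambda_i\quad(i<j);
\qquad\mbox{in particular}\quad\beta_j=\alpha_j\kappa_j-\alpha_{j+1}\lambda_j.
\end{equation}
So if $\alpha_j\neq0$ and $\beta_j=0$, then $\alpha_{j+1}\sim\alpha_j$. By
induction, \eqref{rec} also gives
\begin{equation}\label{span}
\theta_{ij}\in\langle\beta_i,\ldots,\beta_{j-1}\rangle\otimes
(V^*)^{\otimes(j-i-1)}\qquad(i<j).
\end{equation}

\begin{lemma}\label{letters}
\begin{enumerate}
\item[(i)] If $\alpha_0$ and $\alpha_1$ are non-zero, then $\lambda_j$ and
$\lambda_{j+1}$ are linearly independent for $0\leq j<h$. If $j\geq2$ and
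$\alpha_j\neq0$, then $\kappa_{j-2}$ and $\kappa_{j-1}$ are linearly independent.
\item[(ii)] If $i\in\{0,1\}$ and
$\kappa_i\cdots\kappa_{i+h-1}=\zeta\lambda_i\cdots\lambda_{i+h-1}$ with
$\zeta\in\F_p$, then $\alpha_{h+i}=\zeta\alpha_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $[N_j,K]\leq[N_j,{}_rG']$. Hence $\alpha_j\neq0$ implies that
$[N_i,G']\not\leq N_{i+3}$ for $i=j,j+2,\ldots,j+h-2$. If $V$ acts on
$N_i/N_{i+1}$ and $N_{i+1}/N_{i+2}$ through the forms $\xi$ and $\xi'$, then
$[x,y]$ acts on $N_i/N_{i+1}$ through $\xi(x)\xi'(y)-\xi(y)\xi'(x)$. So $\xi$ and
$\xi'$ are independent for these values of $i$, and both claims follow.

(ii) As $K\leq\lcs Gh$, an element $a\in A_0$ acts on the whole module as some
tensor $\Phi\in V^{\otimes h}$ does. If $e_{h+i}=\varepsilon f_i$, then
$\alpha_i(a)=\varepsilon(\lambda_i\cdots\lambda_{i+h-1})(\Phi)$ and
$\alpha_{h+i}(a)=\varepsilon(\kappa_i\cdots\kappa_{i+h-1})(\Phi)$.
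\end{proof}

The independence of neighbouring forms will mostly be used through the next two
lemmas.

\begin{lemma}\label{palindrome}
Let $s\geq1$, and let $\xi_1,\ldots,\xi_s$ be non-zero elements of $V^*$, any two
consecutive ones being independent. Then
$\xi_1\cdots\xi_s\neq(-1)^s\xi_s\cdots\xi_1$.
\end{lemma}
\begin{proof}
Equality implies $\xi_i\sim\xi_{s+1-i}$ for all $i$, so $s$ is odd. Interchanging
proportional factors does not change a tensor. Thus $\xi_1\cdots\xi_s$ would equal
its negative, which is impossible as $p$ is odd.
\end{proof}

\begin{lemma}\label{zero}
Suppose that $j\geq i+2$ and $\theta_{ij}=0$.
\begin{enumerate}
\item[(i)] If $\lambda_i$ and $\lambda_{i+1}$ are independent, then
$\theta_{i+1,j-1}$ and $\theta_{i+2,j}$ are multiples of $\theta_{i,j-2}$.
\item[(ii)] If $\kappa_{j-2}$ and $\kappa_{j-1}$ are independent, then
$\theta_{i+1,j-1}$ is a multiple of $\theta_{i+2,j}$.
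\end{enumerate}
\end{lemma}
\begin{proof}
Applying~\eqref{rec} twice, we obtain, for $c\in A_{j-i-2}$,
$$\theta_{i+1,j-1}(c)\,(\lambda_i\kappa_{j-1}+\kappa_{j-1}\lambda_i)
=\theta_{i,j-2}(c)\,\kappa_{j-2}\kappa_{j-1}
+\theta_{i+2,j}(c)\,\lambda_{i+1}\lambda_i.$$
The tensor in parentheses is symmetric, and it is non-zero since $p$ is odd. In
case~(i) the tensor $\lambda_{i+1}\lambda_i$ is not symmetric, so
$\theta_{i,j-2}(c)=0$ forces the other two coefficients to vanish. Case~(ii) is
proved in the same way.
\end{proof}

We turn to the commutator map of $K$. Call an integer $n$ with $0\leq n\leq h+1$
\emph{admissible} if $\alpha_j\neq0$ for $2\leq j\leq n$. In particular, $0$ and
$1$ are admissible.

\begin{lemma}\label{graded}
If $n$ is admissible, then $[K_s,K_t]\leq N_{s+t}$ whenever $s+t\leq n+1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{uniserial}, $C_N(N_1)=N_1$ and $Z(N)=N_2$. As $\lcs G{2h+1}$
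centralises $N_1$ and $\lcs G{2h+2}$ centralises $N$, the inclusion holds for
$s+t\leq2$.

Let $n\geq2$, and assume the inclusion for $s+t\leq n$. If $s,t\geq1$ and
$s+t=n+1$, then $[K_s,K_t]\leq[K_{s-1},K_t]\leq N_n$, and the Three Subgroups
Lemma gives
$$[K_s,K_t,K]\leq[N_t,K_s][N_s,K_t]\leq N_{h+n+1}.$$
Since $\alpha_n\neq0$, it follows that $[K_s,K_t]\leq N_{n+1}$. Finally,
$$[K_{n+1},K]=[K_n,G,K]\leq[K_1,K_n][N_n,G]=N_{n+1}.\qedhere$$
\end{proof}

For admissible $n$ we can therefore define an alternating bilinear form $\mu_n$ on
$A$ by
$$[a,b]N_{n+1}=\mu_n(a,b)e_n\qquad(a\in A_s,\ b\in A_t,\ s+t=n),$$
with $\mu_n(A_s,A_t)=0$ if $s+t\neq n$. If $n$ is not admissible, put $\mu_n=0$.
The restriction of $\mu_n$ to $A^+$ is denoted by $\mu_n^+$. Exterior products are
normalised so that $(\phi\wedge\psi)(a,b)=\phi(a)\psi(b)-\phi(b)\psi(a)$ and
$$(\mu\wedge\phi)(a,b,c)=\mu(a,b)\phi(c)+\mu(b,c)\phi(a)+\mu(c,a)\phi(b).$$

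\begin{lemma}
Let $1\leq n\leq h+1$. If $n$ is admissible, then
\begin{equation}\label{leibniz}
\mu_n(ax,b)+\mu_n(a,bx)=\mu_{n-1}(a,b)\lambda_{n-1}(x)\qquad(a,b\in A,\ x\in V).
\end{equation}
If $n-1$ is admissible, then
\begin{equation}\tag{$\mathrm J_n$}
\sum_{j=0}^n\mu_j\wedge\theta_{jn}=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $s+t=n-1$. As $h\geq2$, the group $K$ centralises $N_{n-1}/N_{n+1}$, so
commutation $K_s\times K_t\to N_{n-1}/N_{n+1}$ is multiplicative in each variable.
Now \eqref{leibniz} follows from $[a,b][a,b,x]=[a[a,x],b[b,x]]$ and
$[K_{s+1},K_{t+1}]\leq N_{n+1}$.

On elements of $A_s$, $A_t$, $A_u$ with $s+t+u=n$, equation $(\mathrm J_n)$ is the
Hall--Witt identity modulo $N_{h+n+1}$, by Lemma~\ref{graded}. This includes the
case in which $n$ is not admissible, since then $\alpha_n=0$ and
$[N_n,K]\leq N_{h+n+1}$. On other homogeneous triples all terms are zero.
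\end{proof}

\section{Proof of Theorem~\ref{normal}}\label{proof}

We begin with $\mu_0$ and $\mu_1$, which are determined by the action of $N$ on
itself.

\begin{lemma}\label{top}
There are independent forms $\rho,\sigma_0\in A_0^*$, and forms
$\sigma_1\in A_1^*$ and $\nu\in V^*$, such that
\begin{equation}\label{start}
\mu_0=\rho\wedge\sigma_0,\qquad\mu_1=\rho\wedge\sigma_1,\qquad
\sigma_1=\sigma_0\lambda_0+\rho\nu.
\end{equation}
The form $\alpha_{h+1}$ is a multiple of neither $\alpha_1$ nor $\rho$, and
$\beta_1\not\sim\sigma_1$. Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $\beta_0=0$ and $\alpha_0\sim\alpha_1\sim\rho$;
\item[(b)] $\alpha_h\not\sim\rho$, and $\beta_0\sim\sigma_1=\delta\lambda_0$, where
$\alpha_0$, $\alpha_1$, $\delta$ are pairwise independent.
\end{enumerate}
\end{lemma}
\begin{proof}
The statement is unaffected by rescaling the $f_j$. For this proof take $f_0=e_h$,
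$f_1=e_{h+1}$ and $f_{h+1}=[e_1,e_0]$; then $\kappa_0=\lambda_h$. Computing
$e_1\cdot[a,b]$, $e_0\cdot[a,b]$ and $e_0\cdot[a,c]$ for $a,b\in A_0$ and
$c\in A_1$, we obtain
$$\mu_0=\alpha_1\wedge\alpha_{h+1},\qquad0=\alpha_0\wedge\alpha_h,\qquad
\mu_1=\alpha_{h+1}\wedge\beta_0-\alpha_0\wedge\beta_h.$$
Here $\mu_0\neq0$ because $N=K'$, so $\alpha_1$ and $\alpha_{h+1}$ are independent.
Also $\mu_1\neq0$ by~\eqref{leibniz}. Equation $(\mathrm J_1)$ becomes
\begin{equation}\label{J1}
2\,\alpha_1\wedge\alpha_{h+1}\wedge\beta_0=\alpha_1\wedge\alpha_0\wedge\beta_h.
\end{equation}
If $\alpha_0$ or $\beta_h$ were zero, then $\beta_0$ and hence $\mu_1$ would be
zero. So both are non-zero, $\alpha_h$ is a multiple of $\alpha_0$, and
$\beta_0=\varepsilon\beta_h$ for a scalar $\varepsilon$. Thus
$\mu_1=\rho\wedge\sigma_1$ with $\rho=\varepsilon\alpha_{h+1}-\alpha_0$ and
$\sigma_1=\beta_h$. By~\eqref{leibniz}, for each $x\in V$ the exterior product of
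$\rho$ with the form $a\mapsto\sigma_1(ax)$ is $\lambda_0(x)\mu_0$. This gives the
rest of~\eqref{start}.

If $\varepsilon=0$, then \eqref{J1} gives~(a), and so $\alpha_{h+1}$ is not a
multiple of $\rho$. If $\varepsilon\neq0$, then \eqref{J1} shows that $\alpha_0$ and
$\alpha_1$ are independent. Modulo $\alpha_0$, the equation
$\beta_0=\varepsilon\beta_h$ reads
$\alpha_1\lambda_0\equiv\varepsilon\alpha_{h+1}\lambda_h$. Hence
$\kappa_0\sim\lambda_0$, and $\alpha_0,\alpha_{h+1}$ are independent. Therefore
$\rho$ is proportional to neither $\alpha_0$ nor $\alpha_{h+1}$, and (b) follows from
$\beta_0=\alpha_0\kappa_0-\alpha_1\lambda_0$.

In both cases $\sigma_1$ is, modulo $\alpha_1$, a non-zero tensor with right-hand
factor $\lambda_0$, while $\beta_1\equiv-\alpha_2\lambda_1$. So
$\beta_1\not\sim\sigma_1$ by Lemma~\ref{letters}(i).
\end{proof}

In particular, consecutive terms of $\lambda_0,\ldots,\lambda_h$ are independent.

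Since $\alpha_{h+1}\not\sim\alpha_1$, the forms $\beta_1,\ldots,\beta_h$ are not all
zero. Let $k\geq1$ be least such that $\beta_k\neq0$. Then
$\alpha_1\sim\cdots\sim\alpha_k$, and $\theta_{ij}=0$ for $1\leq i<j\leq k$.
By~\eqref{rec},
\begin{equation}\label{rowk}
\theta_{i,k+1}=(-1)^{k-i}\beta_k\lambda_{k-1}\cdots\lambda_i\qquad(1\leq i\leq k).
\end{equation}
Here and below a product of $\lambda$'s may be empty, as happens for $i=k$.

\begin{lemma}\label{first}
For $1\leq j\leq k$ we have $\mu_j=\rho\wedge\sigma_j$, where
$\sigma_j=\sigma_1\lambda_1\cdots\lambda_{j-1}\in A_j^*$. Further,
$\alpha_{k+1}\sim\rho$, and $\beta_k$ and $\sigma_1$ are independent.
\end{lemma}
\begin{proof}
For $2\leq j\leq k$, equation $(\mathrm J_j)$ is
$\mu_0\wedge\theta_{0j}+\mu_j\wedge\alpha_j=0$. On $A_0\times A^+\times A^+$ it gives
$\mu_j^+=0$. Then \eqref{leibniz} gives
$\mu_j(a,bx)=\mu_{j-1}(a,b)\lambda_{j-1}(x)$ for $a\in A_0$ and $b\in A_{j-1}$, and
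the first claim follows by induction.

Put $\Sigma=\sum_{i=1}^k\sigma_i\wedge\theta_{i,k+1}$. By $(\mathrm J_{k+1})$,
$$\rho(a)\Sigma+\alpha_{k+1}(a)\mu_{k+1}^+=0\qquad(a\in A_0).$$
The restriction of $\Sigma$ to $A_1\times A_k$ is
$\sigma_1\otimes\theta_{1,k+1}-\beta_k\otimes\sigma_k$. This is non-zero if
$\beta_k\not\sim\sigma_1$. If $\beta_k\sim\sigma_1$, then $k\geq2$ by
Lemma~\ref{top}, and the restriction is $\sigma_1\otimes\psi$, where
$$\psi=\beta_k\bigl((-1)^{k-1}\lambda_{k-1}\cdots\lambda_1
-\lambda_1\cdots\lambda_{k-1}\bigr)$$
is non-zero by Lemma~\ref{palindrome}. In either case $\Sigma\neq0$, so
$\alpha_{k+1}\sim\rho$ and $\mu_{k+1}^+\sim\Sigma$.

It remains to exclude $\beta_k\sim\sigma_1$; suppose that this holds. In case~(a)
of Lemma~\ref{top}, $\beta_k$ is zero modulo $\rho$ and $\sigma_1$ is not. So we are
in case~(b). Let $q\leq h+1$ be greatest such that $\beta_0,\ldots,\beta_{q-1}$ are
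multiples of $\sigma_1$; then $q>k$. Modulo $\delta$ we have $\alpha_0\not\equiv0$
and $\alpha_j\kappa_j\equiv\alpha_{j+1}\lambda_j$ for $j<q$. Hence $q$ is admissible,
and $\kappa_j\sim\lambda_j$ for $j<q$. If $q=h+1$, then Lemma~\ref{letters}(ii) gives
$\alpha_{h+1}\sim\alpha_1$, which is false. Thus $q\leq h$, and $\beta_q$ is not a
multiple of $\sigma_1$. Modulo $\sigma_1$ we have $\psi\equiv0$, but
$$\theta_{i,q+1}\equiv\pm\beta_q\lambda_{q-1}\cdots\lambda_i\not\equiv0
\qquad(i\leq q).$$
So there are $b\in A_1$, $u\in A_k$ and $v\in A_{q-k}$, such that
$$\beta_q(b)=0\neq\sigma_1(b),\qquad\theta_{q+1-k,q+1}(u)=0\neq\psi(u),\qquad
\theta_{k+1,q+1}(v)\neq0.$$
At $(b,u,v)$ the left-hand side of $(\mathrm J_{q+1})$ is
$\mu_{k+1}(b,u)\theta_{k+1,q+1}(v)\neq0$, a contradiction.
\end{proof}

As $\beta_0$ is a multiple of $\sigma_1$, equations \eqref{rec}, \eqref{span} and
\eqref{rowk} now give
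\begin{equation}\label{corner}
\theta_{0,k+1}\equiv(-1)^k\beta_k\lambda_{k-1}\cdots\lambda_0\not\equiv0
\pmod{\sigma_1}.
\end{equation}

Since $\alpha_{k+1}\sim\rho$ and $\alpha_{h+1}\not\sim\rho$, there is a least $m$ with
$k<m\leq h$ and $\beta_m\neq0$. Put $l=m-k$ and $n=m+1$. Rescale
$f_{k+1},\ldots,f_m$ so that $\alpha_{k+1}=\cdots=\alpha_m=\rho$. Then $m$ is
admissible, $\kappa_j=\lambda_j$ for $k<j<m$, and $\theta_{ij}=0$ for
$k<i<j\leq m$. By~\eqref{rec},
\begin{equation}\label{rown}
\theta_{kj}=\beta_k\lambda_{k+1}\cdots\lambda_{j-1},\qquad
\theta_{jn}=(-1)^{m-j}\beta_m\lambda_{m-1}\cdots\lambda_j\qquad(k<j\leq m),
\end{equation}
and these forms are non-zero. For $k<j\leq m$, equation $(\mathrm J_j)$ says that
$\rho\wedge(\mu_j+\sum_{i=0}^k\sigma_i\wedge\theta_{ij})=0$. Therefore there are
$\sigma_j\in A_j^*$, such that
\begin{equation}\label{mu}
\mu_j=\rho\wedge\sigma_j-\sum_{i=0}^k\sigma_i\wedge\theta_{ij}\qquad(k<j\leq m).
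\end{equation}
We insert this in $(\mathrm J_n)$. Restricting to $A^+$ gives
\begin{equation}\label{T}
\sum_{i=1}^k\sum_{j=k+1}^m\sigma_i\wedge\theta_{ij}\wedge\theta_{jn}=0,
\end{equation}
while restricting to $A_0\times A^+\times A^+$ gives
\begin{equation}\label{U}
\rho(a)X-\sigma_0(a)Y+\alpha_n(a)\mu_n^+=0\qquad(a\in A_0),
\end{equation}
where
$$X=\sum_{j=1}^m\sigma_j\wedge\theta_{jn},\qquad
Y=\sum_{j=k+1}^m\theta_{0j}\wedge\theta_{jn}.$$

\begin{lemma}\label{second}
The form $\sigma_0$ can be chosen so that $\alpha_n=\eta\sigma_0$ with $\eta\neq0$.
With this choice, $X=0$ and $\mu_n^+=\eta^{-1}Y$.
\end{lemma}
\begin{proof}
Suppose first that $Y=0$. The forms $\theta_{jn}$ occurring in $Y$ are non-zero and
have weight at most $l$, so $\theta_{0j}=0$ for $\max(k,l)<j\leq m$.
By~\eqref{corner}, this requires $l>k$. Induction on $i$, using~\eqref{rec}, shows
that $\theta_{ij}=0$ for $l+i<j\leq m$. In particular, $\theta_{k-1,m}=0$. Since
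$\alpha_m\neq0$, Lemmas~\ref{letters}(i) and~\ref{zero}(ii) imply that
$\theta_{k,m-1}$ is a multiple of $\theta_{k+1,m}$. But $l\geq2$, so the former is
non-zero and the latter is zero. Hence $Y\neq0$.

Now \eqref{U} shows that $\sigma_0$ vanishes on $\ker\rho\cap\ker\alpha_n$; that is,
$\sigma_0\in\langle\rho,\alpha_n\rangle$. We may add a multiple of $\rho$ to
$\sigma_0$, adjusting $\nu$ in~\eqref{start} and $\sigma_{k+1},\ldots,\sigma_m$
in~\eqref{mu}. In this way we arrange that $\sigma_0\sim\alpha_n$. The remaining
claims follow from~\eqref{U} and the independence of $\rho$ and $\sigma_0$.
\end{proof}

\begin{lemma}\label{type}
We have $\beta_m\sim\sigma_1$.
\end{lemma}
\begin{proof}
On $A_1\times A_m$ the equation $X=0$ reads
$\sigma_1\otimes\theta_{1n}=\beta_m\otimes\sigma_m$. So it suffices to show that
$\theta_{1n}\neq0$; suppose otherwise.

If $l=1$, then $n=k+2$, and by Lemma~\ref{zero}(i) both $\theta_{2,k+1}$ and
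$\theta_{3,k+2}$ are multiples of $\theta_{1k}$. For $k=1$ these two forms are $\rho$
and $\eta\sigma_0$, which are independent. For $k\geq2$ we have
$\theta_{1k}=0\neq\theta_{2,k+1}$. Hence $l\geq2$.

Modulo $\beta_k$ we have $\theta_{1n}\equiv\pm\beta_m\lambda_{m-1}\cdots\lambda_1$,
so $\beta_m\sim\beta_k$. By Lemma~\ref{first} we can choose
$u=bx_1\cdots x_{k-1}\in A_k$, with $b\in A_1$ and $x_i\in V$, such that
$\beta_k(b)=0$ and $\sigma_k(u)=1$. By~\eqref{span}, every $\theta$ in~\eqref{T}
vanishes at $u$. Taking $u$ as the first argument of~\eqref{T}, we obtain
$\sum_{j=k+1}^m\theta_{kj}\wedge\theta_{jn}=0$. On $A_1\times A_l$ this reads
$\beta_k\otimes\theta_{k+1,n}=\beta_m\otimes\theta_{km}$. By~\eqref{rown},
$$(-1)^{l-1}\lambda_{m-1}\cdots\lambda_{k+1}=\lambda_{k+1}\cdots\lambda_{m-1},$$
contrary to Lemma~\ref{palindrome}.
\end{proof}

Rescale $f_n$, and with it $\eta$, so that $\beta_m=\sigma_1$. Comparing
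$\beta_m=\rho\kappa_m-\eta\sigma_0\lambda_m$ with~\eqref{start}, we find
\begin{equation}\label{eta}
\eta\lambda_m=-\lambda_0.
\end{equation}
Fix $b\in A_1$ with $\sigma_1(b)=0$ and $\beta_k(b)=1$. The factors of weight~$1$
in~\eqref{T} are $\sigma_1$, $\theta_{mn}=\sigma_1$ and $\theta_{k,k+1}=\beta_k$.
Taking $b$ as the first argument of~\eqref{T} therefore gives
$\sigma_k\wedge\theta_{k+1,n}=0$. These two forms are non-zero, of weights $k$ and
$l$. Hence
\begin{equation}\label{chi}
m=2k,\qquad n=2k+1,\qquad\theta_{k+1,n}=\chi\sigma_k
\end{equation}
for some scalar $\chi\neq0$. By~\eqref{rown}, the last equation means that
\begin{equation}\label{mirror}
(-1)^{k-1}\lambda_{2k-1}\cdots\lambda_{k+1}=\chi\lambda_1\cdots\lambda_{k-1}.
\end{equation}

\begin{lemma}\label{end}
We have $m=h$.
\end{lemma}
\begin{proof}
Otherwise $n\leq h$, and $(\mathrm J_{n+1})$ holds because $\alpha_n\neq0$. We
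restrict it to $A^+$ and take $b$ as the first argument. By Lemma~\ref{first},
equation~\eqref{mu} and Lemma~\ref{second}, the linear form $\mu_j^+(b,\cdot)$ equals
$\sigma_k$ for $j=k+1$, and is zero for all other $j\leq n$. We obtain
$$\sigma_k\wedge\theta_{k+1,n+1}+\beta_n(b)\eta^{-1}Y=0.$$
The only term of $Y$ with factors of weights $k$ and $k+1$ is
$\theta_{0,k+1}\wedge\chi\sigma_k$. Hence
\begin{equation}\label{next}
\eta\,\theta_{k+1,n+1}=\beta_n(b)\chi\,\theta_{0,k+1}.
\end{equation}
Regard both sides as elements of $A_1^*\otimes(V^*)^{\otimes k}$, and evaluate the
first factor at~$b$. As $\beta_{k+1},\ldots,\beta_m$ vanish at $b$,
equations~\eqref{rec} and~\eqref{corner} yield
$$\beta_n(b)\,\eta\,\lambda_{2k}\cdots\lambda_{k+1}
=\beta_n(b)\,\chi\,\lambda_{k-1}\cdots\lambda_0.$$
By \eqref{eta} and \eqref{mirror}, the left-hand side is
$(-1)^k\beta_n(b)\chi\,\lambda_0\cdots\lambda_{k-1}$. So $\beta_n(b)=0$ by
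Lemma~\ref{palindrome}, and \eqref{next} gives $\theta_{k+1,n+1}=0$.

Since $k+2\leq n\leq h$, Lemma~\ref{zero}(i) applies, and $\theta_{k+2,n}$ is a
multiple of $\theta_{k+1,m}$. For $k=1$ this says that $\eta\sigma_0$ is a multiple
of $\rho$, which is false. For $k\geq2$ it is also false, as
$\theta_{k+1,m}=0\neq\theta_{k+2,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
By Lemma~\ref{end}, $\alpha_h=\rho$, so case~(a) of Lemma~\ref{top} holds. Rescale
$f_0,\ldots,f_k$ so that $\alpha_j=\rho$ for all $j\leq h$; this does not alter any
$\theta_{ij}$ with $j>k$. Then $\beta_k=\rho(\kappa_k-\lambda_k)$, and
$\kappa_j=\lambda_j$ for all $j<h$ other than $k$.

Choose $a,c\in A_0$ with $\rho(a)=1$, $\rho(c)=0$ and $\sigma_0(c)=1$. Choose
$x_j\in V$ with $\lambda_j(x_j)=1$, and put $u=cx_0\cdots x_{k-1}\in A_k$. Then
$\sigma_k(u)=1$, so $\mu_k(a,u)=1$. Let $x\in V$. By~\eqref{rec}, each $\theta_{ij}$
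with $j\leq h$ is zero modulo $\rho$, and hence vanishes at $u$ and at $ux$. Thus
\eqref{rec} and~\eqref{chi} give $\theta_{kn}(ux)=-\chi\lambda_k(x)$. On
$A_k\times A_{k+1}$ the equation $X=0$ gives $\theta_{kn}=\chi\sigma_{k+1}$, and so
$\sigma_{k+1}(ux)=-\lambda_k(x)$. It now follows from~\eqref{mu} that
$$\mu_{k+1}(a,ux)=-\lambda_k(x),\qquad
\mu_{k+1}(ax,u)=\beta_k(ax)\sigma_k(u)=\kappa_k(x)-\lambda_k(x).$$
By~\eqref{leibniz} the sum of these two values is $\lambda_k(x)$. Therefore
$\kappa_k=3\lambda_k$, and
$$\kappa_0\cdots\kappa_{h-1}=3\,\lambda_0\cdots\lambda_{h-1}.$$
Lemma~\ref{letters}(ii) gives $\alpha_h=3\alpha_0$, that is, $2\rho=0$. As $p$ is odd,
this is a contradiction. Theorem~\ref{normal} follows, and with it
Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{example}

We extend an extraspecial group of order $p^{11}$ by a metabelian group of
symplectic transformations. Let $R=\F_p[t]/(t^{10})$, write $\bar f(t)=f(-t)$, and
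let $\omega(f,g)$ be the coefficient of $t^9$ in $f\bar g$. Then $\omega$ is a
non-degenerate alternating form on $R$. It is preserved by the abelian group
$$U=\{u\in1+tR\mid u\bar u=1\},$$
acting by multiplication.

Put $\varphi=t+t^3$. As $p$ is odd, there is a power series
$w\in1+t^2\F_p[[t^2]]$ with $w^2=(t/\varphi)^{10}\,d\varphi/dt$. Define a linear map
$s$ of $R$ by $f^s=w\,f(\varphi)$. Since $\varphi$ is odd, $w$ is even, and residues
are invariant under a change of variable,
$$\omega(f^s,g^s)=\operatorname{Res}\frac{(f\bar g)(\varphi)\,d\varphi}{\varphi^{10}}
=\operatorname{Res}\frac{(f\bar g)(t)\,dt}{t^{10}}=\omega(f,g).$$
Both $U$ and $s$ act trivially on each $t^iR/t^{i+1}R$, so $Q=\langle U,s\rangle$ is a
$p$-group of isometries of $\omega$. The map $s$ normalises $U$, with
$u^s=u(\varphi)$. Hence $Q'$ is generated by the elements $u^{-1}u(\varphi)$ with
$u\in U$. In particular, $Q'$ is abelian and lies in $1+t^3R$. For $u=(1+t)/(1-t)$
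we have
\begin{equation}\label{units}
u\equiv1+2t\pmod{t^2},\qquad u^{-1}u(\varphi)\equiv1+2t^3\pmod{t^4}.
\end{equation}

Let $E$ be the set $R\times\F_p$ with the multiplication
$$(f,a)(g,b)=\bigl(f+g,\ a+b+\tfrac12\omega(f,g)\bigr).$$
Put $Z=0\times\F_p$ and $E_i=t^iR\times\F_p$. As $\omega(t^4,t^5)\neq0$, we have
$E_i'=Z$ for $i\leq4$. The group $Q$ acts on $E$ through the first coordinate; let
$G=Q\ltimes E$. By~\eqref{units}, $[E,Q]Z=E_1$ and $[E_1,Q']Z=E_4$. Since $Q''=1$, it
follows that
$$G'=Q'E_1,\qquad G''=E_4,\qquad G'''=Z\neq1.$$
Thus $|G''/G'''|=|t^4R|=p^6$, as required.\hfill$\Box$

\end{document}
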